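\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmcount}{Theorem~\ref{count}}
\newtheorem*{thmstruct}{Theorem~\ref{struct}}

\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\fC{\mathfrak{C}}
\def\sm{\setminus}
\DeclareMathOperator{\mis}{mis}

\title{On the number of maximal $k$-wise intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of subsets of $[n]$ is $k$-wise intersecting if any $k$ of its members
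have a common element. For every fixed $k\geq 3$ we prove that the number of
maximal $k$-wise intersecting families on $[n]$ is
$(1+o(1))\binom{n}{k-2}\lambda(n-k+2)$, where $\lambda(m)$ counts the maximal
intersecting families on $[m]$. This gives an asymptotic solution to a problem
going back to Erd\H{o}s and Kleitman. We also find the exact structure of almost
all of these families. The proof combines containers and link graphs with a
dimension argument in characteristic two.
\end{abstract}

\maketitle

\begin{center}MSC2020: 05D05, 05A16, 05C69.\end{center}

\section{Introduction}

This paper concerns families of subsets of $[n]:=\{1,\dots,n\}$ that are maximal
subject to an intersection condition. We ask how many such families there are,
and what a typical one looks like.

Fix $k\geq 2$. A family $\cF\subseteq 2^{[n]}$ is \emph{$k$-wise intersecting} if
$A_1\cap\dots\cap A_k\neq\emptyset$ for all $A_1,\dots,A_k\in\cF$. When $k=2$ it
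is just called \emph{intersecting}. It is \emph{maximal} if no further subset of
$[n]$ can be added without losing this property. Write $m_k(n)$ for the number of
maximal $k$-wise intersecting families on $[n]$, and put
$$\lambda(n):=m_2(n),\qquad M_n:=\binom{n}{\lfloor n/2\rfloor}.$$
Logarithms are to base $2$.

In 1974 Erd\H{o}s and Kleitman~\cite{EK} proposed a group of questions about
intersecting families and their variants, including the $k$-wise one. They asked
how large a family can be, how small a maximal family can be, and how many
families and maximal families there are.

\subsection{The size of a maximal family}
A maximal intersecting family contains exactly one set from each complementary
pair, so it has $2^{n-1}$ members. For $k\geq 3$ the size can vary widely. The
largest examples are the \emph{stars}, which consist of all sets containing a
given element. Brace and Daykin~\cite{BD} proved that any other maximal $k$-wise
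intersecting family has at most $(k+2)2^{n-k-1}$ members. At the opposite extreme,
Balogh, Chen, Hendrey, Lund, Luo, Tompkins and Tran~\cite{BCH} found the smallest
maximal $3$-wise intersecting families for large $n$. Janzer~\cite{J} showed that
the minimum size has order $2^{n/(k-1)}$ for every $k$.

\subsection{The number of maximal families}
The case $k=2$ of the counting problem is classical. We have
\begin{equation}\label{lambda}
\log\lambda(n)=\left(\tfrac12+o(1)\right)M_n;
\end{equation}
see Erd\H{o}s and Hindman~\cite{EH} and Brouwer, Mills, Mills and
Verbeek~\cite{BMMV}. The asymptotics of $\lambda(n)$ itself were obtained by
Sapozhenko~\cite{S}, in the language of self-dual monotone Boolean functions.
This leaves the following question.

\begin{ques}\label{q}
For fixed $k\geq 3$, how does $m_k(n)$ grow?
\end{ques}

To our knowledge, the asymptotics of $\log m_k(n)$ were not known for any
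$k\geq3$. Our first theorem gives the asymptotics of $m_k(n)$ for all $k$, with a
relative error that is doubly exponentially small in $n$.

\begin{thm}\label{count}
For every $k\geq 3$ there is $c>0$ such that
$$m_k(n)=\left(1+O(2^{-cM_n})\right)\binom{n}{k-2}\lambda(n-k+2).$$
In particular, $\log m_k(n)=(2^{1-k}+o(1))M_n$.
\end{thm}

The main term comes from a simple construction. Take $K\subseteq[n]$ with
$|K|=k-2$ and a maximal intersecting family $\cG$ on $[n]\sm K$, and set
$$\cF(K,\cG):=\{K\cup G: G\in\cG\}\cup\{[n]\sm\{x\}: x\in K\}.$$
We call such a family \emph{standard}. It is $k$-wise intersecting: if $k$ of its
members have no common element in $K$, then they include all $k-2$ sets of the
second kind, and the other two have a common element outside $K$. We will see that
nearly all standard families are maximal. Most of our work goes into showing that
there are few other examples.

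\begin{thm}\label{struct}
For every $k\geq 3$ there is $c>0$ such that, for all sufficiently large $n$, at
most $2^{(2^{1-k}-c)M_n}$ maximal $k$-wise intersecting families on $[n]$ are not
standard.
\end{thm}

Thus almost every maximal $k$-wise intersecting family is standard, and so has
exactly $2^{n-k+1}+k-2$ members.

To prove Theorem~\ref{struct} we fix a small part of the family and encode the rest
as a maximal independent set in a link graph. This strategy was developed for
maximal sum-free sets by Wolfovitz~\cite{W} and by Balogh, Liu, Sharifzadeh and
Treglown~\cite{BLST}, and for maximal triangle-free graphs by Balogh and
Pet\v{r}\'i\v{c}kov\'a~\cite{BP}. Two further ingredients are needed here.
Lemma~\ref{blocks} bounds the order of the link graph. Lemma~\ref{matching} shows
that, for non-standard families, its induced matchings fall short of this bound by
a constant factor.

Section~\ref{tools} contains these two lemmas and the other tools. We count the
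non-standard families in Section~\ref{nonstd} and the standard ones in
Section~\ref{std}.

\section{Containers, link graphs and two extremal lemmas}\label{tools}

It is convenient to take complements. Say that some sets \emph{cover} $X$ if their
union contains $X$. Whenever we select several members of a family, repetitions are
allowed. Call $\cD\subseteq 2^{[n]}$ \emph{$k$-free} if no $k$ of its members cover
$[n]$. Then $\cF$ is $k$-wise intersecting if and only if
$\{[n]\sm A:A\in\cF\}$ is $k$-free. A maximal $k$-free family is a
\emph{down-set}, that is, it is closed under taking subsets.

For $\cA\subseteq 2^X$, let $\mu_p(\cA)$ be the probability that $\cA$ contains the
random subset of $X$ which includes each element independently with probability
$p$. Put $\mu:=\mu_{1/2}$. If $\cA$ is a down-set then $\mu_p(\cA)$ is
non-increasing in $p$. Given $J\subseteq X$, the \emph{trace} of a set $A$ is
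$A\cap J$. For $T\subseteq J$ we write
$$\cA_T:=\{A\sm J: A\in\cA,\ A\cap J=T\},$$
regarded as a family on $X\sm J$. We call $\cA$ a \emph{$J$-junta} if membership in
$\cA$ depends only on the trace.

A \emph{random chain} is a uniformly random maximal chain in $2^{[m]}$. It contains
a given set $A$ with probability $\binom{m}{|A|}^{-1}$. These probabilities sum to
at most $1$ over an antichain, which is the LYM inequality. We also use that
$\binom{m}{\ell}=(e^{-2t^2}+o(1))M_m$ when $t$ is fixed and
$\ell=m/2+t\sqrt m+O(1)$.

\subsection{Containers and juntas}
The following container lemma underlies the proof of Kleitman's theorem on the
number of antichains given by Balogh, Treglown and Wagner~\cite{BTW}; see
also~\cite{BMT}.

\begin{lemma}[\cite{BMT,BTW}]\label{containers}
There is a collection of $2^{o(M_m)}$ subfamilies of $2^{[m]}$, each of size at
most $(1+o(1))M_m$, such that every antichain in $2^{[m]}$ is contained in one of
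them.
\end{lemma}

The next lemma lets us describe a sparse down-set cheaply.

\begin{lemma}\label{sparse}
For every $\eps>0$ there is $\eta>0$ such that, for large $m$, every down-set
$\cA\subseteq2^{[m]}$ with $\mu(\cA)\leq\eta$ has at most $\eps M_m$ maximal
members.
\end{lemma}

\begin{proof}
Choose $t$ so that $\ell:=\lfloor m/2-t\sqrt m\rfloor$ satisfies
$\binom m\ell\leq\eps M_m/2$ for large $m$. By the LYM inequality, at most
$\eps M_m/2$ maximal members have size at most $\ell$.

Let $\rho$ be the proportion of $\ell$-sets that lie in $\cA$. A random chain
contains a maximal member of size greater than $\ell$ with probability at most
$\rho$, so there are at most $\rho M_m$ such members. Every level below $\ell$ has
at least a proportion $\rho$ of its sets in $\cA$. Hence
$\eta\geq\rho\,2^{-m}\sum_{i\leq\ell}\binom mi$. The factor multiplying $\rho$ tends
to a positive limit, so $\rho\leq\eps/2$ if $\eta$ is small enough.
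\end{proof}

Let $I_p(\cA)$ be the sum, over all $x$, of the $\mu_p$-probability that adding or
removing $x$ changes membership in $\cA$. For a down-set, the Margulis--Russo
formula says that $\frac{d}{dp}\mu_p(\cA)=-I_p(\cA)$. We use Friedgut's junta
theorem in the following form.

\begin{thm}[\cite{F}]\label{friedgut}
For every $\xi>0$ there is $j_0$ with the following property. If $p\in[1/3,1/2]$
and $I_p(\cA)\leq 6$, then $\mu_p(\cA\triangle\cJ)\leq\xi$ for some $J$-junta $\cJ$
with $|J|\leq j_0$.
\end{thm}

From this we deduce a decomposition that takes the place of a removal lemma.
Statements of this kind are well known, for instance from Dinur and
Safra~\cite{DS} and Lifshitz~\cite{L}. We prove the version that we need.

\begin{lemma}\label{regular}
For every $\eta\in(0,1/2)$ there is $j$ with the following property. For every
down-set $\cD\subseteq2^{[n]}$ there is $J\subseteq[n]$ with $|J|\leq j$ such that
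all but at most $\eta2^{|J|}$ sets $T\subseteq J$ satisfy
$$\mu(\cD_T)\leq\eta\qquad\text{or}\qquad\mu_{1/3}(\cD_T)>2/3.$$
\end{lemma}

\begin{proof}
Call a down-set $\cA$ \emph{bad} if $\mu(\cA)>\eta$ and $\mu_{1/3}(\cA)\leq2/3$.
Define the \emph{influence} of $x$ on $\cA$ to be
$\mu(\cA_\emptyset)-\mu(\cA_{\{x\}})$, with traces taken on $\{x\}$. We claim that
there is $\tau=\tau(\eta)>0$ such that every bad down-set has an element of
influence at least $\tau$.

By the mean value theorem, $I_p(\cA)\leq6$ for some $p\in[1/3,1/2]$.
Theorem~\ref{friedgut} with $\xi=\eta/8$ gives a $J'$-junta $\cJ$ with
$|J'|\leq j_0$. We have $\mu_p(\cJ)\leq2/3+\xi\leq3/4$. Averaging over the traces
that $\cJ$ omits, we find $T\subseteq J'$ with
$\mu(\cA_T)\leq\mu_p(\cA_T)\leq4\xi=\eta/2$. On the other hand,
$\mu(\cA_\emptyset)\geq\mu(\cA)>\eta$. So if we build $T$ one element at a time,
some element lowers the measure by at least $\eta/(2j_0)$. Its influence is an
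average of at most $2^{j_0-1}$ such differences, all of them non-negative. This
proves the claim with $\tau=2^{-j_0}\eta/j_0$.

Now consider the energy $2^{-|J|}\sum_{T\subseteq J}\mu(\cD_T)^2\in[0,1]$, starting
from $J=\emptyset$. Suppose that more than $\eta2^{|J|}$ of the families $\cD_T$ are
bad. For each of them, add to $J$ an element of influence at least $\tau$. By
convexity the energy rises by at least $\eta\tau^2/4$, while $J$ gains at most
$2^{|J|}$ elements. The process therefore stops with $|J|$ bounded in terms of
$\eta$.
\end{proof}

Given $\cD$ and $J$, call $T\subseteq J$ \emph{rich} if $\mu_{1/3}(\cD_T)>2/3$. If
$\cD$ is a down-set then the rich traces form a down-set. We use richness through
a random partition into three parts, as Ellis and Narayanan did in~\cite{EN}.

\begin{lemma}\label{three}
Let $k\geq3$, let $\cD\subseteq2^{[n]}$ be $k$-free and let $J\subseteq[n]$. Then
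$J$ is not covered by three rich traces together with $k-3$ members of $\cD$.
\end{lemma}

\begin{proof}
Let $T_1,T_2,T_3$ be rich. Place each element of $[n]\sm J$ in one of $Y_1,Y_2,Y_3$,
uniformly and independently. Each event $T_i\cup Y_i\notin\cD$ has probability less
than $1/3$. So some three members of $\cD$ cover
$T_1\cup T_2\cup T_3\cup([n]\sm J)$, and no further $k-3$ members can cover the
rest of $J$.
\end{proof}

\subsection{Link graphs}
Fix $k\geq3$, a set $J\subseteq[n]$ and a down-set $\cE\subseteq2^J$. Call
$A\subseteq[n]$ \emph{central} if
$$A\cap J\in\cE\qquad\text{and}\qquad 0.49n<|A|<0.51n.$$
Let $\cW\subseteq2^{[n]}$. A \emph{$(J,\cE,\cW)$-class} is a non-empty collection
$\fC$ of maximal $k$-free families on $[n]$ such that:
\begin{enumerate}[(i)]
\item for each $\cD\in\fC$, the family of rich traces is $\cE$;
\item for each $\cD\in\fC$, every maximal member of $\cD$ lies in $\cW$;
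\item all families in $\fC$ have the same non-central members.
\end{enumerate}
For such a class put
$$\cS:=\bigcap_{\cD\in\fC}\cD,\qquad
\cV:=\Big(\cW\cap\bigcup_{\cD\in\fC}\cD\Big)\sm\cS.$$
By (iii), every member of $\cV$ is central. The \emph{link graph} $L(\fC)$ has vertex
set $\cV$, and distinct $A,B\in\cV$ are adjacent if $[n]\sm(A\cup B)$ is covered by
$k-2$ members of $\cS$.

Condition (iii) fixes the small members in advance, and this forces the link graph
to be triangle-free. Hancock and Treglown~\cite{HT} simplify the link graphs of
solution-free sets of integers by a similar device. Write $\mis(G)$ for the number
of maximal independent sets of a graph $G$.

\begin{lemma}\label{link}
If $\fC$ is a $(J,\cE,\cW)$-class, then $L(\fC)$ is triangle-free and
$|\fC|\leq\mis(L(\fC))$.
\end{lemma}

\begin{proof}
Each $A\in\cV$ lies in a $k$-free family that contains $\cS$. Hence
\begin{equation}\label{noloop}
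\text{if $A\in\cV$, then $[n]\sm A$ is not covered by $k-1$ members of $\cS$.}
\end{equation}
Let $A$ and $B$ be adjacent. By \eqref{noloop} we have $B\sm A\notin\cS$. But
$B\sm A$ lies in some family of $\fC$, so it is central. Thus
$|A\cap B|=|B|-|B\sm A|<0.02n$. The three vertices of a triangle would therefore
have a union of size greater than $1.47n-0.06n$, which is impossible.

Let $\cD\in\fC$. By (ii), $\cD$ is the down-set generated by
$\cS\cup(\cD\cap\cV)$, so it is determined by $\cD\cap\cV$. This set is independent,
as $\cD$ is $k$-free. It remains to show that it is a maximal independent set.

Let $A\in\cV\sm\cD$. Since $\cD$ is maximal, some $k-1$ maximal members of $\cD$
cover $[n]\sm A$. Each of them lies in $\cS\cup\cV$, and by \eqref{noloop} at least
one lies in $\cV$. All sets in $\cV$, including $A$, have rich traces. So by
Lemma~\ref{three} at most one of the $k-1$ members lies in $\cV$. This member is a
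neighbour of $A$ in $\cD\cap\cV$.
\end{proof}

We will apply the following two bounds to $L(\fC)$. The first is due to Hujter and
Tuza, and the second to Kahn and Park.

\begin{thm}[\cite{HuT,KP}]\label{mis}
Let $G$ be a triangle-free graph on $N$ vertices.
\begin{enumerate}[(i)]
\item We have $\log\mis(G)\leq N/2$.
\item For every $\beta>0$ there is $\delta=\delta(\beta)>0$ such that, if every
induced matching in $G$ has fewer than $(1-\beta)N$ vertices, then
$\log\mis(G)\leq(1/2-\delta)N$.
\end{enumerate}
\end{thm}

\subsection{The two extremal lemmas}
The first lemma will limit the number of rich traces. For its second part we need
the case $k=3$ of the Brace--Daykin theorem.

\begin{thm}[\cite{BD}]\label{bd}
Suppose that no three members of $\cH\subseteq2^X$ cover $X$, and that
$\mu(\cH)>5/16$. Then some element of $X$ lies in no member of $\cH$.
\end{thm}

\begin{lemma}\label{blocks}
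Let $k\geq3$ and $\gamma:=1/(12(k+1))$. Let $J$ be partitioned into blocks
$X_1,\dots,X_k$, some of which may be empty. Let $\cE\subseteq2^J$ be a down-set in
which no three members cover three of the blocks. Then $\mu(\cE)\leq2^{2-k}$.
Moreover, if $\mu(\cE)>(1-\gamma)2^{2-k}$, then some $k-2$ elements of $J$ lie in no
member of $\cE$.
\end{lemma}

\begin{proof}
For $v\in\{0,1\}^k$ let $X(v)$ be the union of the blocks $X_i$ with $v_i=1$. Choose
$T\subseteq J$ uniformly at random and put
$$Q:=\{v\in\{0,1\}^k: T\triangle X(v)\in\cE\}.$$
Then $\mathbb E|Q|=2^k\mu(\cE)$.

If two points of $Q$ differ in coordinate $i$, then the corresponding members of
$\cE$ cover $X_i$. So any three points of $Q$ agree in all but at most two
coordinates. If $|Q|\geq3$, then two points of $Q$ differ in at least two
coordinates, since the cube has no triangles. They differ in exactly two, and all
of $Q$ lies in the two-dimensional face that they span. Hence $|Q|\leq4$, with
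equality only if $Q$ is such a face. The first assertion follows.

Now assume that $\mu(\cE)>(1-\gamma)2^{2-k}$, so that $\mathbb P(|Q|=4)>1-4\gamma$.
Call an index $i$ \emph{open} if both $X_i\cap T$ and $X_i\sm T$ lie in $\cE$. These
$k$ events are independent.

Suppose that $Q$ is a face with directions $a$ and $b$. Then $a$ and $b$ are open,
since $\cE$ is a down-set. No other index $i$ is open. Indeed, the members of $\cE$
at two opposite corners of $Q$ cover $X_a\cup X_b$ and one of the sets $X_i\cap T$,
$X_i\sm T$. The other of these two sets therefore cannot lie in $\cE$.

So exactly two indices are open with probability greater than $1-4\gamma$. Given
the states (open or not) of the indices other than $i$, at most one state of $i$
produces this outcome. Hence each index has a state of probability greater than
$1-4\gamma$. With probability greater than $1-4(k+1)\gamma=2/3$, every index is in
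this likely state and also $|Q|=4$. Thus there are fixed $a,b$ such that $Q$ is a
face with directions $a,b$ with probability greater than $2/3$. In particular, two
members of $\cE$ cover $X_a\cup X_b$.

Fix $i\notin\{a,b\}$, and put $X:=X_i\cup X_a\cup X_b$ and $\cH:=\cE\cap2^X$.
Whenever $Q$ is a face with directions $a,b$, one of $T\cap X$ and
$(T\triangle X_i)\cap X$ lies in $\cH$. Both are uniform random subsets of $X$, so
$\cH$ has measure greater than $1/3$ in $2^X$. By Theorem~\ref{bd}, some element of
$X$ lies in no member of $\cH$, and hence in no member of $\cE$. This element must
belong to $X_i$. The $k-2$ choices of $i$ give the required elements.
\end{proof}

Our second lemma is about graphs on $2^{[m]}$ in which $A$ and $B$ are adjacent when
$[m]\sm(A\cup B)$ lies in a given down-set $\cZ$. If $\cZ=\{\emptyset\}$ and $m$ is
even, then the whole middle level is an induced matching. We show that no larger
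down-set comes close to this.

\begin{lemma}\label{matching}
There is an absolute constant $\beta>0$ such that the following holds for large $m$.
Let $\cZ\subseteq2^{[m]}$ be a down-set with a non-empty member. Let
$\cU\subseteq2^{[m]}$ be partitioned into pairs $\{A,A^*\}$ so that, for all
$A,B\in\cU$,
\begin{equation}\label{induced}
[m]\sm(B\cup A^*)\in\cZ\quad\Longleftrightarrow\quad B=A.
\end{equation}
Then $|\cU|<(1-\beta)M_m$.
\end{lemma}

\begin{proof}
Write $M:=M_m$ and $\theta:=1/100$. Suppose that $|\cU|\geq(1-\beta)M$, where
$\beta$ is sufficiently small.

\smallskip\noindent\emph{Step 1: discarding atypical pairs.}
For each pair choose a maximal member $Z_A=Z_{A^*}$ of $\cZ$ that contains
$[m]\sm(A\cup A^*)$. By our assumption on $\cZ$, the set $Z_A$ is non-empty. Put
$C_A:=[m]\sm(A^*\cup Z_A)$, so that $C_A\subseteq A$. If $C_A\subseteq B\in\cU$, then
$B=A$ by \eqref{induced}.

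Hence $\cU$ is an antichain, and a random chain meets at most one of the intervals
$\{D:C_A\subseteq D\subseteq A\}$. As in the set-pairs inequality of
Bollob\'as~\cite{B}, it meets the interval of $A$ with probability
$$\binom{m-|A\sm C_A|}{|C_A|}^{-1}.$$
This is always at least $1/M$, and it is at least $1/M_{m-1}\geq3/(2M)$ if
$C_A\neq A$. So $C_A\neq A$ for at most $2\beta M$ sets $A\in\cU$.

Similarly, if $\big||A|-m/2\big|>\theta\sqrt m$, then
$\binom m{|A|}^{-1}\geq(1+\theta^2)/M$. By the LYM inequality, $\cU$ has at most
$\beta M/\theta^2$ such members.

Delete every pair that contains a set of either kind, and continue to call the
family $\cU$. Now $|\cU|\geq(1-\alpha)M$, where $\alpha:=(5+2/\theta^2)\beta$. Every
$A\in\cU$ has size within $\theta\sqrt m$ of $m/2$. The sets $A,A^*,Z_A$ partition
$[m]$, and so $1\leq|Z_A|\leq2\theta\sqrt m$. A random chain meets $\cU$ with
probability at least $1-\alpha$.

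\smallskip\noindent\emph{Step 2: an element of square zero.}
We work in the algebra $\mathbb F_2[x_1,\dots,x_m]/(x_1^2,\dots,x_m^2)$. The monomials
$x^A:=\prod_{i\in A}x_i$ form a basis, and we write $\langle\cA\rangle$ for the span
of $\{x^A:A\in\cA\}$. Let
$$f:=\sum_{Z\in\cZ,\ 1\leq|Z|\leq2\theta\sqrt m}x^Z.$$
The characteristic is two and $f$ has no constant term, so $f^2=0$.

Let $\cN$ be the down-set of all proper subsets of members of $\cU$. It is disjoint
from $\cU$. We claim that
\begin{equation}\label{kernel}
\text{if $g\in\langle\cN\cup\cU\rangle$ and $fg=0$, then $g\in\langle\cN\rangle$.}
\end{equation}
Let $A\in\cU$ and $B\subseteq B'\in\cU$. Suppose that $x^{[m]}$ occurs in
$fx^Bx^{A^*}$. Then $B\cap A^*=\emptyset$ and $[m]\sm(B\cup A^*)\in\cZ$. As $\cZ$ is a
down-set, \eqref{induced} gives $B'=A$. Thus $Z_A\cup(A\sm B)\in\cZ$, and the
maximality of $Z_A$ gives $B=A$. Conversely, $x^{[m]}$ does occur in $fx^Ax^{A^*}$.
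So for $g\in\langle\cN\cup\cU\rangle$, the coefficient of $x^{[m]}$ in $fgx^{A^*}$
equals the coefficient of $x^A$ in $g$. This proves \eqref{kernel}.

\smallskip\noindent\emph{Step 3: the kernel is large.}
Put $P:=\{g\in\langle\cN\rangle: fg=0\}$. Let $\cH\supseteq\cN$ be the family of all
sets of size at most $m/2+3\theta\sqrt m$. The space $f\langle\cN\rangle$ has
dimension $|\cN|-\dim P$. Since $f^2=0$, it lies in
$\{g\in\langle\cH\rangle:fg=0\}$, which has dimension at most $\dim P+|\cH|-|\cN|$.
Therefore
$$\dim P\geq|\cN|-|\cH|/2.$$
As $M\leq0.8\cdot2^m/\sqrt m$, we have $|\cH|\leq(1/2+3\theta)2^m$. If a maximal chain
meets $\cU$, then all its sets of size less than $m/2-\theta\sqrt m$ lie in $\cN$.
Hence $|\cN|\geq(1-\alpha)(1/2-\theta)2^m$. For $\alpha\leq1/20$ we conclude that
$\dim P\geq2^m/5$.

\smallskip\noindent\emph{Step 4: comparing two boundaries.}
Order the subsets $B$ of $[m]$ by the value of $\sum_{i\in B}2^i$. The \emph{leading
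set} of a non-zero element $g$ is the largest $B$ such that $x^B$ occurs in $g$. The
number of leading sets that arise in a subspace equals its dimension. Let
$\cI\subseteq\cN$ be the family of leading sets of $P$, so that $|\cI|\geq2^m/5$.

By an \emph{edge in direction $i$} we mean a pair $(B,B\cup\{i\})$ with $i\notin B$.
Let $a_i$ count those with $B\in\cI$ and $B\cup\{i\}\notin\cI$. Let $b_i$ count those
with $B\in\cN$ and $B\cup\{i\}\notin\cN\cup\cU$. We claim that
\begin{equation}\label{compare}
a_i\leq\dim(P+x_iP)-\dim P\leq b_i.
\end{equation}
If $g$ has leading set $B$ and $i\notin B$, then $x_ig$ has leading set $B\cup\{i\}$.
This gives the first inequality. For the second, project $P+x_iP$ onto the
coordinates outside $\cN\cup\cU$. The image has dimension at most $b_i$. Since $f$
annihilates $P+x_iP$, the kernel of the projection is $P$, by \eqref{kernel}.

A random chain uses the edge $(B,B\cup\{i\})$ with probability
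$$\frac{1}{(m-|B|)\binom m{|B|}}\geq\frac1{mM}.$$
It uses at most one of the edges counted by $b_1,\dots,b_m$, and if it uses one then
it misses $\cU$. Hence $\sum_ib_i\leq\alpha mM$.

By Chebyshev's inequality, at most $2^m/16$ sets have size less than $m/2-2\sqrt m$.
So at least $2^m/8$ members of $\cI$ have size in the range
$[m/2-2\sqrt m,\ m/2+\theta\sqrt m]$, and $\cI$ contains at least an eighth of some
level in this range. A chain that meets $\cI$ at this level later leaves $\cI$, along
an edge whose lower end has size in the same range. Each such edge is used with
probability at most $C/(mM)$, for an absolute constant $C$. Hence
$\sum_ia_i\geq mM/(8C)$. This contradicts \eqref{compare} once $\alpha<1/(8C)$.
\end{proof}

\section{The number of non-standard families}\label{nonstd}

We now assemble the lemmas. A maximal $k$-free family will be called standard if the
complements of its members form a standard family.

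\begin{thmstruct}
For every $k\geq 3$ there is $c>0$ such that, for all sufficiently large $n$, at
most $2^{(2^{1-k}-c)M_n}$ maximal $k$-wise intersecting families on $[n]$ are not
standard.
\end{thmstruct}

\begin{proof}
Take $\gamma$ from Lemma~\ref{blocks}, $\beta$ from Lemma~\ref{matching} and
$\delta=\delta(\beta)$ from Theorem~\ref{mis}(ii). Put
$$c:=2^{-k-1}\min\{\gamma,\delta\}.$$
Let $\eps>0$ be small in terms of $c$. Choose $\eta\leq\eps$ as in
Lemma~\ref{sparse}, and then $j$ as in Lemma~\ref{regular}. Write $M:=M_n$, and note
that $M_{n-i}=(2^{-i}+o(1))M$ for bounded $i$.

Only polynomially many families are juntas on at most $j+1$ elements, and we set
these aside. Let $\cD$ be any remaining non-standard maximal $k$-free family. It
contains every singleton. Indeed, if $\{x\}\notin\cD$ then maximality gives
$\cD=2^{[n]\sm\{x\}}$, which is a junta on one element. Let $J$ be given by
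Lemma~\ref{regular}, and let $\cE$ be the down-set of rich traces.

We first check that Lemma~\ref{blocks} applies to $\cE$. As $\cD$ is not a $J$-junta,
some minimal non-member $A$ of $\cD$ contains an element $x\notin J$. By maximality,
$k-1$ members of $\cD$ cover $[n]\sm A$. Together with $A\sm\{x\}\in\cD$, they cover
$J$. So $J$ has a partition into $k$ blocks, each of which is a member of $\cD$. By
Lemma~\ref{three}, no three members of $\cE$ cover three of these blocks.

Next we divide the families $\cD$ into classes. There are polynomially many choices
for $(J,\cE)$. For each $T\subseteq J$, apply Lemma~\ref{containers} to the maximal
members of $\cD_T$. This gives a family $\cW$, one of $2^{o(M)}$ possibilities, that
contains every maximal member of $\cD$ and satisfies
\begin{equation}\label{pertrace}
|\cW_T|\leq(2^{-|J|}+o(1))M\qquad\text{for every }T\subseteq J.
\end{equation}

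It remains to specify the non-central members of $\cD$. Only $o(M)$ subsets of $[n]$
have size outside $(0.49n,0.51n)$, so there are $2^{o(M)}$ choices for the members of
these sizes. Since $\cE$ is a down-set, the members of $\cD$ with trace outside $\cE$
are determined by the maximal members of $\cD$ with trace outside $\cE$. By
Lemmas~\ref{sparse} and~\ref{regular} and Sperner's theorem, the number of these
maximal members is at most
$$2^{|J|}(\eps+\eta)M_{n-|J|}\leq3\eps M.$$
They all lie in $\cW$, and $|\cW|\leq2M$. So the families $\cD$ fall into at most
$$2^{o(M)}\sum_{i\leq3\eps M}\binom{2M}{i}\leq2^{cM}$$
classes, provided that $\eps$ is small enough. It therefore suffices to show that
each of these $(J,\cE,\cW)$-classes $\fC$ satisfies
\begin{equation}\label{goal}
\log|\fC|\leq(2^{1-k}-4c+o(1))M.
\end{equation}
Let $\cS$ and $\cV$ be as in the definition of $L(\fC)$.

\smallskip\noindent\emph{Case 1: $\mu(\cE)\leq(1-\gamma)2^{2-k}$.}
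By \eqref{pertrace} we have $|\cV|\leq(\mu(\cE)+o(1))M$. Lemma~\ref{link} and
Theorem~\ref{mis}(i) give $\log|\fC|\leq((1-\gamma)2^{1-k}+o(1))M$, which implies
\eqref{goal}.

\smallskip\noindent\emph{Case 2: $\mu(\cE)>(1-\gamma)2^{2-k}$.}
By Lemma~\ref{blocks}, there is $K\subseteq J$ with $|K|=k-2$ that is disjoint from
every member of $\cE$. Put $R:=[n]\sm K$ and $m:=|R|$. Then $\cV\subseteq2^R$, and
\eqref{pertrace} gives $|\cV|\leq(1+o(1))M_m$. Consider the down-set
$$\cZ:=\{Z\subseteq R: K\cup Z\text{ is covered by $k-2$ members of }\cS\}.$$
Distinct $A,B\in\cV$ are adjacent exactly when $R\sm(A\cup B)\in\cZ$. Also, by
\eqref{noloop}, we have $R\sm A\notin\cZ$ for every $A\in\cV$.

We claim that $\cZ$ has a non-empty member. Take any $\cD\in\fC$. Since $\cD$ contains
the $k-2$ singletons of $K$, no two members of $\cD$ cover $R$. Suppose that these
singletons were the only members of $\cD$ meeting $K$. Extend the intersecting family
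$\{R\sm D:D\in\cD\cap 2^R\}$ to a maximal one $\cG$. Then the complements of the
members of $\cD$ all lie in $\cF(K,\cG)$. By maximality $\cD$ would be standard, which
it is not.

So $\cD$ contains a two-element set that meets $K$. This set and all singletons are
non-central, so they lie in $\cS$. Together with $k-3$ suitable singletons, this set
covers $K$ and one element of $R$. The claim follows.

Thus Lemma~\ref{matching} applies to the vertex set of any induced matching in
$L(\fC)$, and shows that it has size less than $(1-\beta)M_m$. Adding isolated
vertices if necessary, we may assume that $L(\fC)$ has between $M_m$ and
$(1+o(1))M_m$ vertices. Lemma~\ref{link} and Theorem~\ref{mis}(ii) now give
$$\log|\fC|\leq(1/2-\delta+o(1))M_m=(2^{1-k}-2^{2-k}\delta+o(1))M.$$
This implies \eqref{goal} and completes the proof.
\end{proof}

\section{The number of standard families}\label{std}

Let $\cG$ be a maximal intersecting family on a set $R$. Call $\cG$ \emph{full} if
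every element of $R$ lies in a minimal member of $\cG$ and is omitted by at least two
members of $\cG$.

\begin{prop}\label{full}
Let $k\geq3$ and $n\geq k$. As $K$ ranges over the $(k-2)$-subsets of $[n]$ and $\cG$
ranges over the full families on $[n]\sm K$, the families $\cF(K,\cG)$ are distinct
maximal $k$-wise intersecting families.
\end{prop}

\begin{proof}
Write $\cF:=\cF(K,\cG)$ and $R:=[n]\sm K$. The set $K$ consists of the elements that
are omitted by exactly one member of $\cF$. So $\cF$ determines $K$, and hence $\cG$.

Let $y\in R$, and let $G$ be a minimal member of $\cG$ containing $y$. Then
$G\sm\{y\}\notin\cG$, so $(R\sm G)\cup\{y\}\in\cG$. Thus two members of $\cF$ have
intersection $K\cup\{y\}$. Note also that $\cF$ contains every $(n-1)$-subset of $[n]$.

Now let $A\notin\cF$. We find $k-1$ members of $\cF$ whose intersection is disjoint
from $A$. If $K\subseteq A$, then $R\sm A\in\cG$. We take $K\cup(R\sm A)$ and the
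$k-2$ sets $[n]\sm\{x\}$ with $x\in K$. Otherwise $A$ omits at least two elements, one
of which lies in $K$. So there is $y\in R$ with $|A\cap(K\cup\{y\})|\leq k-3$. We take
two members with intersection $K\cup\{y\}$, and at most $k-3$ sets of size $n-1$ to
remove the remaining elements.
\end{proof}

The asymptotic formula now follows quickly.

\begin{thmcount}
For every $k\geq 3$ there is $c>0$ such that
$$m_k(n)=\left(1+O(2^{-cM_n})\right)\binom{n}{k-2}\lambda(n-k+2).$$
In particular, $\log m_k(n)=(2^{1-k}+o(1))M_n$.
\end{thmcount}

\begin{proof}
Put $m:=n-k+2$. Let $\cG$ be a maximal intersecting family on $[m]$ that is not full,
and let $y$ be an element at which the definition fails. If $y$ lies in no minimal
member, then $\cG$ is generated by a maximal intersecting family on $[m]\sm\{y\}$. If
at most one member omits $y$, then that member can only be $[m]\sm\{y\}$. The members
omitting $y$ determine $\cG$, so this leaves at most two possibilities. Hence at most
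$m(\lambda(m-1)+2)$ maximal intersecting families on $[m]$ are not full.

By Proposition~\ref{full} and Theorem~\ref{struct}, there is $c'>0$ such that, for
large $n$,
$$\binom n{k-2}\big(\lambda(m)-m\lambda(m-1)-2m\big)\leq m_k(n)\leq
\binom n{k-2}\lambda(m)+2^{(2^{1-k}-c')M_n}.$$
By \eqref{lambda} we have $\log\lambda(m)=(2^{1-k}+o(1))M_n$ and
$\log\lambda(m-1)=(2^{-k}+o(1))M_n$. So the theorem holds for any positive
$c<\min\{c',2^{-k}\}$.
\end{proof}

\section{Concluding remarks}

We have not tried to optimise the constant in Theorem~\ref{struct}. It would be
interesting to find the true exponential rate of the number of non-standard
families. A natural first step is to determine the best constant in
Lemma~\ref{matching}.

Erd\H{o}s and Kleitman~\cite{EK} also considered families with no $s$ pairwise
disjoint members. There is a similar construction in that setting. Take all sets that
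meet a fixed $(s-2)$-set $K$, together with a maximal intersecting family on
$[n]\sm K$. Our upper bound does not carry over, because we have no counterpart of
Lemma~\ref{blocks}.

\begin{ques}
Fix $s\geq3$. Is the number of maximal families on $[n]$ with no $s$ pairwise disjoint
members equal to $(1+o(1))\binom n{s-2}\lambda(n-s+2)$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BCH} J. Balogh, C. Chen, K. Hendrey, B. Lund, H. Luo, C. Tompkins and T. Tran,
Maximal $3$-wise intersecting families, \emph{Combinatorica} 43 (2023).

\bibitem{BLST} J. Balogh, H. Liu, M. Sharifzadeh and A. Treglown, The number of maximal
sum-free subsets of integers, \emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem{BMT} J. Balogh, R. Mycroft and A. Treglown, A random version of Sperner's
theorem, \emph{J. Combin. Theory Ser. A} 128 (2014).

\bibitem{BP} J. Balogh and \v{S}. Pet\v{r}\'i\v{c}kov\'a, The number of the maximal
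triangle-free graphs, \emph{Bull. London Math. Soc.} 46 (2014).

\bibitem{BTW} J. Balogh, A. Treglown and A. Z. Wagner, Applications of graph containers
in the Boolean lattice, \emph{Random Structures Algorithms} 49 (2016).

\bibitem{B} B. Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.}
16 (1965).

\bibitem{BD} A. Brace and D. E. Daykin, A finite set covering theorem, \emph{Bull.
Austral. Math. Soc.} 5 (1971).

\bibitem{BMMV} A. E. Brouwer, C. F. Mills, W. H. Mills and A. Verbeek, Counting families
of mutually intersecting sets, \emph{Electron. J. Combin.} 20 (2013).

\bibitem{DS} I. Dinur and S. Safra, On the hardness of approximating minimum vertex
cover, \emph{Ann. of Math.} 162 (2005).

\bibitem{EN} D. Ellis and B. Narayanan, On symmetric $3$-wise intersecting families,
\emph{Proc. Amer. Math. Soc.} 145 (2017).

\bibitem{EH} P. Erd\H{o}s and N. Hindman, Enumeration of intersecting families,
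\emph{Discrete Math.} 48 (1984).

\bibitem{EK} P. Erd\H{o}s and D. J. Kleitman, Extremal problems among subsets of a set,
\emph{Discrete Math.} 8 (1974).

\bibitem{F} E. Friedgut, Boolean functions with low average sensitivity depend on few
coordinates, \emph{Combinatorica} 18 (1998).

\bibitem{HT} R. Hancock and A. Treglown, On solution-free sets of integers II,
arXiv:1611.08498.

\bibitem{HuT} M. Hujter and Z. Tuza, The number of maximal independent sets in
triangle-free graphs, \emph{SIAM J. Discrete Math.} 6 (1993).

\bibitem{J} B. Janzer, A note on saturation for $k$-wise intersecting families,
\emph{Comb. Theory} 2 (2022).

\bibitem{KP} J. Kahn and J. Park, Stability for maximal independent sets,
\emph{Electron. J. Combin.} 27 (2020).

\bibitem{L} N. Lifshitz, Hypergraph removal lemmas via robust sharp threshold theorems,
\emph{Discrete Anal.} (2020).

\bibitem{S} A. A. Sapozhenko, On the number of antichains in multilevelled ranked
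posets, \emph{Discrete Math. Appl.} 1 (1991).

\bibitem{W} G. Wolfovitz, Bounds on the number of maximal sum-free sets,
\emph{European J. Combin.} 30 (2009).

\end{thebibliography}

\end{document}
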